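\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{definition}[claim]{Definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\prob{\mathbb{P}}
\def\normal{{\sf N}}
\def\sT{{\sf T}}
\def\id{{\rm I}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\ran{\operatorname{ran}}
\def\diag{\operatorname{diag}}

\title{Random Recurrent Networks:\\
Gaussian Comparison and the Sharp Threshold for Global Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

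\begin{document}
\maketitle

\begin{abstract}
A recurrent network with independent random couplings is expected to
have simple dynamics when its gain $g$ is below one, and to be chaotic
above. This prediction of Sompolinsky, Crisanti and Sommers also
matches the main design rule of reservoir computing. Does it hold
for every initial condition, including those chosen with knowledge of
the couplings?

Linearization only describes a neighborhood of an equilibrium, and
mean-field limits only describe typical initial conditions over bounded
time. The classical global criteria give $g<1/2$, or $g<1/\sqrt2$ for
monotone activations. We close this gap by a Gaussian comparison
argument for the set of reachable states.

For every $g<1$ the following hold with high probability. $(i)$~Without
input, all orbits converge to the origin, at the optimal exponential
rate and simultaneously for all activations of gain $g$ that vanish at
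zero. $(ii)$~The same is true for sub-Gaussian couplings.
$(iii)$~Gaussian networks with smooth bounded activations have the echo
state property, uniformly over all bounded inputs of small enough linear
dimension. For the hyperbolic tangent all three statements fail when
$g>1$.
\end{abstract}

\section{Introduction}

Networks of randomly coupled units are a basic model in theoretical
neuroscience, and they serve directly as computing devices in machine
learning. Let $G\in\R^{n\times n}$ have independent $\normal(0,1/n)$
entries. Let $\varphi:\R\to\R$ be an activation function, applied
entrywise, whose Lipschitz constant $g$ is called the \emph{gain}. The
standard example is $\varphi(s)=g\tanh s$. The state $x_t\in\R^n$
responds to an input $u_t\in\R^n$ according to
\begin{align}\tag*{Continuous network}
\dot x_t=-x_t+G\varphi(x_t)+u_t\, ,\qquad t\ge0\, ,
\end{align}
or, for a leak rate $a\in(0,1]$, according to
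\begin{align}\tag*{Discrete network}
x_{t+1}=(1-a)\,x_t+a\big(G\varphi(x_t)+u_t\big)\, ,\qquad t=0,1,2,\dots
\end{align}

The linear theory is classical. As $n\to\infty$ the eigenvalues of $G$
fill the unit disc and its spectral radius tends to one
\cite{Gem86,TV10}. For $\varphi=g\tanh$ and zero input, the origin is
therefore locally stable if $g<1$ and unstable if $g>1$. Sompolinsky,
Crisanti and Sommers \cite{SCS88} argued by dynamical mean-field theory
that $g=1$ separates decay to rest from chaos.

Global information is harder to obtain, because $G$ is far from normal:
\begin{align}
\|G\|\to2\, ,\qquad \lambda_{\max}\big((G+G^{\sT})/2\big)\to\sqrt2\, .
\end{align}
The first limit shows that the dynamics is a contraction for $g<1/2$.
For monotone activations, the second gives a Lyapunov function for
$g<1/\sqrt2$ \cite{FT95}. For larger $g$, some perturbations
do grow for a while, and a nonlinearity could in principle sustain this
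growth. This happens for suitable deterministic matrices of
spectral radius less than one \cite{YJK12}. Mean-field theory does not
exclude it for random ones, since it does not see an attractor whose
basin has exponentially small volume. Two questions have thus remained
open, to our knowledge. Is the origin the only attractor for every $g<1$?
And does a driven network with $g<1$ forget its initial condition,
whatever the input sequence?

We show that both answers are affirmative.
\begin{enumerate}
\item[$(i)$] For $g<1$ and zero input, every orbit of either network
converges to the origin, at a rate that can be taken arbitrarily close
to the linear one. A single event of probability $1-O(e^{-cn})$
covers all initial conditions, all times and all activations of gain $g$
with $\varphi(0)=0$.
\item[$(ii)$] This conclusion extends to independent sub-Gaussian
couplings.
\item[$(iii)$] For $g<1$ and a smooth bounded activation, any two orbits
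driven by the same input merge exponentially fast. This is the
\emph{echo state property}. The input may be chosen adversarially in a
bounded subset of a subspace of dimension $cn$. For a constant input we
also determine the law of the unique equilibrium.
\end{enumerate}

Our starting point is the method by which Montanari and Richard
\cite{MR16} solved non-negative principal component analysis. They
control all points of a non-convex feasible set at once, with the exact
constant, through the Sudakov--Fernique inequality. They then follow one
explicit iteration by state evolution to show that the bound is attained. We
divide the work in the same way. Our feasible set consists of the
states that can be reached at time $t$. The new difficulty is that this
set is generated by the very matrix that acts on it next, whereas
comparison inequalities need an index set independent of the matrix.
We remove the dependence in three steps.
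\begin{enumerate}
\item The Gaussian width of the reachable set probes $G$ in one random
direction only. Resampling $G$ in that direction changes the dynamics by
a one-dimensional input, which has negligible width. As a result, each
application of $G\varphi$ multiplies the width by $g$, and not by $2g$.
\item To pass from the width to the radius, we cut the rows of $G$ into
$B$ blocks and treat the output of one block as a free input. The
reachable set becomes independent of that block, and Sudakov--Fernique
applies. The freedom costs a term of order $1/B$, while the quantity
being estimated has order $1/\sqrt B$.
\item In the presence of inputs, we condition on one reference orbit, as
in the proof of state evolution, and apply the first two steps to the
deviations from it.
\end{enumerate}

\subsection{Related literature}

\noindent{\bf Mean-field theory.} Limits of the kind derived in
\cite{SCS88} have been proved for several versions of the model
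\cite{BG95,MS02,CT13}. They concern initial conditions independent of
$G$ and bounded time intervals. The expected number of equilibria near
$g=1$ was studied in \cite{WT13}. Such counts say nothing about periodic
or chaotic orbits.

\vspace{0.25cm}
\noindent{\bf Echo state networks.} Jaeger \cite{Jae01} introduced the
echo state property. He showed that operator norm less than one is
sufficient for it, and that spectral radius larger than one rules it out
when the zero input is allowed. Practitioners scale a random matrix by
its spectral radius. Sufficient conditions based on diagonal rescaling
appear in \cite{BY06,YJK12}. The work closest to our question is that of
Zhang, Miller and Wang \cite{ZMW12}. They identify the factor two between
Jaeger's conditions for random matrices, and prove a one-step contraction
estimate for states chosen independently of the matrix. A local version
of the property is analyzed by mean-field methods in \cite{WG16}.

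\vspace{0.25cm}
\noindent{\bf Deep networks.} Propagating a Gaussian complexity through
the layers of a network by a contraction inequality is a standard device
\cite{BM02}, and the mean width in random networks is tracked in
\cite{GSB16}. With a fresh Gaussian matrix in each layer, the finite-time
bounds below would be routine. Our contribution is to prove them when all
layers share the same matrix. This is also the setting of deep
equilibrium models \cite{BKK19}.

\vspace{0.25cm}
\noindent{\bf Comparison inequalities and message passing.} The bilinear
comparison we use is the Chevet--Gordon inequality \cite{Gor85}. The
strategy of \cite{MR16} was extended to non-convex generalized linear
models in \cite{VDRGK25}, and Sudakov--Fernique proofs of spectral edge
bounds appear in \cite{CY26}. Conditioning a Gaussian matrix on an
iteration is due to Bolthausen \cite{Bol14} and Bayati and Montanari
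\cite{BM11}. The idea of applying Sudakov--Fernique after such a
conditioning is Celentano's \cite{Cel24}. Leaving out a block of rows is
a form of the cavity method.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results. Section~\ref{sec:upper}
formulates the two upper bounds on reachable sets. Section~\ref{sec:se}
combines them with state evolution and gives the matching lower bounds.
The proofs are in Section~\ref{sec:proofs}, except for those concerning
state evolution and non-Gaussian couplings, which are in the appendices.

\section{Main results}\label{sec:main}

\subsection{Definitions}

\begin{definition}
The \emph{Gaussian width} of a non-empty compact set $K\subseteq\R^n$ is
\begin{align}
w(K)=\E\max_{x\in K}\<h,x\>\, ,\qquad h\sim\normal(0,\id/n)\, .
\end{align}
\end{definition}
With this normalization the unit ball has width at most one. If $K$ is
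random, the expectation is over an independent $h$ only.

\begin{definition}
We denote by $\cL_g$ the set of $g$-Lipschitz functions
$\varphi:\R\to\R$ with $\varphi(0)=0$. For $\gamma\ge0$ we set
$\lambda_\gamma=e^{-(1-\gamma)}$ for the continuous network, and
$\lambda_\gamma=1-a+a\gamma$ for the discrete network.
\end{definition}
In both cases $\lambda_\gamma<1$ if and only if $\gamma<1$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its
probability is at least $1-Ce^{-cn}$. The constants $C,c>0$ may depend on
the objects that a statement declares fixed, and on nothing else.
We say that $Y\le y+o(1)$ w.o.p.\ if, for each fixed $\delta>0$, we have
$Y\le y+\delta$ w.o.p.

\subsection{Autonomous networks}

\begin{theorem}\label{th:global}
Fix $0<g<\gamma<1$ and one of the two networks, with zero input. Then
w.o.p.\ the bound
\begin{align}\label{eq:global}
\|x_t\|\le\frac{400}{(\gamma-g)^3}\,\lambda_\gamma^{\,t}\,\|x_0\|
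\end{align}
holds simultaneously for all $\varphi\in\cL_g$, all $x_0\in\R^n$ and all
$t\ge0$.
\end{theorem}
In particular there is no other equilibrium, no periodic orbit and no
chaotic invariant set. Proposition~\ref{prop:sharp} shows that the
threshold $g=1$ and the range $\gamma>g$ are optimal.

\begin{theorem}\label{th:universal}
Suppose instead that the variables $\sqrt n\,G_{ij}$ are independent
copies of a fixed sub-Gaussian variable with mean zero and variance one.
Then the conclusion of Theorem~\ref{th:global} holds with probability
tending to one, with $400$ replaced by a constant that depends only on
the law of that variable.
\end{theorem}
This includes uniform entries, random signs, and matrices with a fixed
density of non-zero entries.

\subsection{Driven networks}

We return to Gaussian couplings. Inputs to the continuous network are
measurable functions of time.

\begin{theorem}\label{th:echo}
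Fix $0<g<\gamma<1$, $R>0$, one of the two networks, and a bounded
function $\varphi$ with a uniformly continuous derivative satisfying
$|\varphi'|\le g$. Let $\cK$ be the centered ball of radius $R_1\sqrt n$,
where $R_1=R+3\|\varphi\|_\infty+1$. There are constants $\kappa,C>0$
such that the following holds w.o.p., for any deterministic compact set
$\cI\subseteq\R^n$ with
\begin{align}
\max_{u\in\cI}\|u\|\le R\sqrt n\, ,\qquad w(\cI)\le\kappa\sqrt n\, .
\end{align}
For all inputs with values in $\cI$, every orbit enters $\cK$ and stays
there. Any two orbits with the same input and with $x_0,x_0'\in\cK$ satisfy
\begin{align}\label{eq:echo}
\|x_t-x_t'\|\le C\,\lambda_\gamma^{\,t}\,\|x_0-x_0'\|\qquad
\text{for all } t\ge0\, .
\end{align}
\end{theorem}
The width condition holds when $\cI$ lies in a subspace of dimension at
most $(\kappa/R)^2n$. The input sequence and the initial states may depend
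on $G$.

\begin{remark}
An echo state network is usually written as
$s_{t+1}=(1-a)s_t+a\tanh(Ws_t+v_t)$. For $W=gG$, the vectors
$x_t=Ws_t+v_t$ follow the discrete network with $\varphi=g\tanh$ and
$u_t=(v_{t+1}-(1-a)v_t)/a$. Since $s_t$ is a stable linear filter of
$\tanh x_t$, it too forgets its initial condition. Thus the spectral
radius rule is correct for large Gaussian reservoirs.
\end{remark}

\begin{corollary}\label{cor:equilibrium}
Let $\varphi$ be as in Theorem~\ref{th:echo}. Let the input be a constant
deterministic vector $u\in\R^n$ whose empirical distribution converges,
weakly and in second moment, to the law of a random variable $U$. Then
w.o.p.\ the equation $x=G\varphi(x)+u$ has a unique solution $x^*$, which
attracts every orbit. For each Lipschitz function $f:\R^2\to\R$,
\begin{align}
\frac1n\sum_{i=1}^nf(x^*_i,u_i)\to\E f(U+\sigma_*Z,U)\qquad\text{in probability.}
\end{align}
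Here $Z\sim\normal(0,1)$ is independent of $U$, and $\sigma_*\ge0$ is the
unique solution of $\sigma^2=\E\,\varphi(U+\sigma Z)^2$.
\end{corollary}

\begin{remark}
The threshold $g=1$ is exact for activations that vanish at zero and
have their largest slope there, provided the zero input is allowed. For
the rectifier, or under a strong bias, mean-field theory predicts local
stability for some $g>1$ \cite{KS15}. We prove nothing about that range.
\end{remark}

\subsection{Additional notations}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$
for the Frobenius norm, $\cB$ for the closed unit ball of $\R^n$, and
$\ran$ for the range of a matrix. Sums of sets are Minkowski sums. For
$\eps\in(0,1]$ we put
\begin{align}\label{eq:constants}
B=\lceil144\,\eps^{-4}\rceil\, ,\qquad C_\eps=\eps B/3\, ,
\qquad\text{so that}\qquad 1\le C_\eps\le49\,\eps^{-3}\, .
\end{align}
We split the coordinates into $B$ blocks of size at most $\lceil
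n/B\rceil$, and denote by $\Pi_1,\dots,\Pi_B$ the corresponding
coordinate projections.

\section{Upper bounds on reachable sets}\label{sec:upper}

Both bounds concern discrete time and a finite horizon. The first is
stated for a system with additional controls, because this class of
systems is preserved when we resample part of $G$.

\begin{definition}\label{def:controlled}
Consider the following deterministic data: an orthogonal projection
$\Pi$; maps $\psi_t:\R^n\to\R^n$ that are $g$-Lipschitz and vanish at
zero; and compact sets $\cE,\cC_t\subseteq L\cB$ that contain zero. A
\emph{controlled orbit} is a sequence such that
\begin{align}
v_0\in\cB\, ,\qquad z_t\in\psi_t(v_t)+\cE\, ,\qquad
v_{t+1}\in(1-a)v_t+a\,\Pi Gz_t+a\,\cC_t\, .
\end{align}
We denote by $V_t$ the set of all possible values of $v_t$, and by
$Z_t=\psi_t(V_t)+\cE$ the set of all possible values of $z_t$.
\end{definition}

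\begin{lemma}\label{lem:width}
Fix $a\in(0,1]$, $g,L>0$ and an integer $T$. Let $\omega_0=1$ and
\begin{align}\label{eq:omega}
\omega_{t+1}=(1-a+ag)\,\omega_t+a\,w(\cE)+a\,w(\cC_t)\, .
\end{align}
Then w.o.p., for all $t\le T$,
\begin{align}
w(V_t)\le\omega_t+o(1)\, ,\qquad w(Z_t)\le g\,\omega_t+w(\cE)+o(1)\, .
\end{align}
\end{lemma}

The second bound concerns norms. It allows the matrix to be prescribed on
a subspace of bounded dimension, as will be needed in
Section~\ref{sec:se}.

\begin{lemma}\label{lem:radius}
Fix $a,\eps\in(0,1]$, $g,L>0$ and integers $T,k$, and put
$\lambda=1-a+a(1+\eps)g$. Let $\psi_t$ and $\cE$ be as in
Definition~\ref{def:controlled}, with
\begin{align}\label{eq:smallE}
w(\cE)\le\frac{\eps g}{3}\min(1,\lambda^T)\, .
\end{align}
Let $P$ be a deterministic orthogonal projection of rank at most $k$, and
let $A=AP$ be a deterministic matrix with
\begin{align}\label{eq:blockA}
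\|\Pi_bA\|\le(1+\eps/4)/\sqrt B\qquad\text{for all } b\le B\, .
\end{align}
Set $M=A+G(\id-P)$. Then w.o.p.\ every sequence such that $\|v_0\|\le1$
and, for $t<T$,
\begin{align}\label{eq:orbit}
v_{t+1}=(1-a)v_t+aMz_t\, ,\qquad z_t\in\psi_t(v_t)+\cE\, ,\qquad
\|z_t\|\le g\|v_t\|\, ,
\end{align}
satisfies $\|v_t\|\le C_\eps\lambda^t$ for all $t\le T$.
\end{lemma}
The constant $C_\eps$ depends neither on $T$ nor on $a$. The first fact
will give estimates for all times, and the second will let us pass to
continuous time.

\section{State evolution}\label{sec:se}

\subsection{Conditioning on a reference orbit}

Let $\phi_t:\R^n\to\R^n$ be deterministic $g$-Lipschitz maps, which need
not act entrywise, and let $u_t$ be deterministic inputs. Consider
\begin{align}\label{eq:general}
x_{t+1}=(1-a)x_t+a\big(G\phi_t(x_t)+u_t\big)\, .
\end{align}
A \emph{reference orbit} $(\bar x_t)$ is a solution with a deterministic
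initial state. The following form of the conditioning technique of
\cite{Bol14,BM11} is proved in Appendix~\ref{app:se}.

\begin{lemma}\label{lem:conditioning}
For $k\le n$ there are random orthonormal vectors $e_0,\dots,e_{k-1}$
such that the vectors $\xi_t=Ge_t$ have the following properties.
\begin{enumerate}
\item[(a)] They are independent with law $\normal(0,\id/n)$.
\item[(b)] The vectors $e_t$ (for $t<k$) and $\bar x_t$ (for $t\le k$) are
functions of $\xi_0,\dots,\xi_{t-1}$. For $t<k$, the vector
$\phi_t(\bar x_t)$ lies in the span of $e_0,\dots,e_t$.
\item[(c)] Given $\xi_0,\dots,\xi_{k-1}$, the matrix $G$ has the law of
$A+\widetilde G(\id-P)$. Here $A=\sum_t\xi_te_t^{\sT}$,
$P=\sum_te_te_t^{\sT}$, and $\widetilde G$ is an independent copy of $G$.
\end{enumerate}
\end{lemma}

By (a), $\|\Pi_bA\|$ is the norm of a matrix with $k$ columns, at most
$\lceil n/B\rceil$ rows and independent $\normal(0,1/n)$ entries. So
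(\ref{eq:blockA}) holds w.o.p.\ for fixed $k$. We can therefore apply
Lemma~\ref{lem:radius} conditionally on $\xi_0,\dots,\xi_{k-1}$.

\begin{corollary}\label{cor:dependent}
For fixed $k$, the conclusion of Lemma~\ref{lem:radius} holds with $M=G$
even if the maps $\psi_t$ depend measurably on $\bar x_0,\dots,\bar x_k$.
\end{corollary}

\subsection{Asymptotic analysis}

The first consequence is that one reference orbit describes all orbits.

\begin{proposition}\label{prop:forget}
Fix $a,\eps\in(0,1]$, $g>0$ and an integer $T$. Let $(\bar x_t)$ be a
reference orbit and let $r>0$. Then w.o.p.\ every solution of
(\ref{eq:general}) with $\|x_0-\bar x_0\|\le r$ satisfies
\begin{align}
\|x_t-\bar x_t\|\le C_\eps\big(1-a+a(1+\eps)g\big)^t\,r\qquad
\text{for all } t\le T\, .
\end{align}
\end{proposition}
\begin{proof}
Apply Corollary~\ref{cor:dependent} with $k=T$, $\cE=\{0\}$,
$v_t=(x_t-\bar x_t)/r$ and
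$\psi_t(v)=(\phi_t(\bar x_t+rv)-\phi_t(\bar x_t))/r$.
\end{proof}
For $a=1$ the choice $\eps=1/t$ gives the bound $49e\,t^3g^t\,r$ at time
$t\ge1$, where the operator norm only gives $(2g)^t\,r$.

The reference orbit itself is governed by a scalar recursion. The next
statement is a standard form of state evolution, and we include a proof in
Appendix~\ref{app:se}.

\begin{proposition}\label{prop:se}
Let $\varphi$ be bounded and Lipschitz, with any gain, and let $u,U,Z$ be
as in Corollary~\ref{cor:equilibrium}. Let $x_{t+1}=G\varphi(x_t)+u$,
where $x_0$ is deterministic and $\|\varphi(x_0)\|/\sqrt n\to\sigma_0$.
Define
\begin{align}
\sigma_{t+1}=F(\sigma_t)\, ,\qquad F(\sigma)=\big(\E\,\varphi(U+\sigma Z)^2\big)^{1/2}\, .
\end{align}
Then for every $t$ and every Lipschitz $f:\R^2\to\R$ we have, in
probability,
\begin{align}
\frac{\|\varphi(x_t)\|}{\sqrt n}\to\sigma_t\, ,\qquad
\frac1n\sum_{i=1}^nf(x_{t+1,i},u_i)\to\E f(U+\sigma_tZ,U)\, .
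\end{align}
\end{proposition}

Finally, the upper bounds cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $\varphi=g\tanh$ and let the input be zero.
\begin{enumerate}
\item[(a)] Fix $0\le\gamma<g$. With probability tending to one, for all
$t$, the Jacobian at the origin of the map $x_0\mapsto x_t$ has norm at
least $\lambda_\gamma^{\,t}$. This holds for both networks, and also in
the setting of Theorem~\ref{th:universal}.
\item[(b)] If $g>1$ and $\sigma_0>0$ in Proposition~\ref{prop:se}, then
$\inf_t\sigma_t>0$.
\end{enumerate}
\end{proposition}
By (a), the bounds (\ref{eq:global}) and (\ref{eq:echo}) cannot hold with
$\gamma<g$, and the origin is unstable for $g>1$. By (b), the
activity then stays at a macroscopic level over any bounded time interval.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We use the following standard facts, see \cite[Chapters 5, 7 and 10]{Ver18}.
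\begin{enumerate}
\item[(F1)] The width is monotone, positively homogeneous, additive under
Minkowski sums, and unchanged by taking convex hulls. The unit ball of an
$m$-dimensional subspace has width at most $\sqrt{m/n}$.
\item[(F2)] \emph{Sudakov--Fernique.} If two centered Gaussian processes
satisfy $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then
$\E\sup X\le\E\sup Y$. Hence $w(\psi(K))\le g\,w(K)$ for every
$g$-Lipschitz map $\psi$.
\item[(F3)] \emph{Concentration.} An $L$-Lipschitz function of independent
$\normal(0,1/n)$ variables deviates from its mean by more than $\delta$
with probability at most $2e^{-n\delta^2/(2L^2)}$. In particular
$\|G\|\le3$ w.o.p.
\item[(F4)] \emph{Sudakov minoration.} If $w(K)\le\kappa\sqrt n$, then $K$
is covered by at most $\exp(C\kappa^2n/\nu^2)$ balls of radius
$\nu\sqrt n$, with $C$ an absolute constant.
\item[(F5)] Let $\cS_\eta$ be the set of vectors in $\cB$ with at most
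$\eta n$ non-zero entries. Then $w(\cS_\eta)\le C\sqrt{\eta\log(e/\eta)}$.
Thus the width of $\cE_\eta=\eta\cB+\cS_\eta$ tends to zero as
$\eta\to0$, uniformly in $n$.
\end{enumerate}

\begin{lemma}\label{lem:chevet}
Fix $L>0$. Let $Q$ be a deterministic orthogonal projection of rank $m$,
and let $K\subseteq L\cB$ be a deterministic compact set containing zero.
Then w.o.p.
\begin{align}
\|QGz\|\le\sqrt{m/n}\,\|z\|+w(K)+o(1)\qquad\text{for all } z\in K\, .
\end{align}
\end{lemma}
\begin{proof}
We may assume $m\ge1$. For unit vectors $y,y'\in\ran Q$ and
$z,z'\in K\cap\rho\cB$,
\begin{align*}
\|yz^{\sT}-y'z'^{\sT}\|_F^2=\|z-z'\|^2+\<z,z'\>\,\|y-y'\|^2
\le\|z-z'\|^2+\rho^2\|y-y'\|^2\, .
\end{align*}
So (F2) compares $\<y,Gz\>$ with $\<h,z\>+\rho\<h',y\>$, where $h'$ is an
independent copy of $h$. It gives
$\E\max_{z\in K\cap\rho\cB}\|QGz\|\le w(K)+\rho\sqrt{m/n}$. The maximum is
a $\rho$-Lipschitz function of $G$. Apply (F3) for the finitely many
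$\rho\le L+\delta$ that are multiples of $\delta$, and round $\|z\|$ up to
the next one.
\end{proof}

The next lemma is stated with more slack than the Gaussian case requires,
so that it can be reused in Appendix~\ref{app:universal}.

\begin{lemma}\label{lem:resample}
Fix $\delta>0$, and let $h\sim\normal(0,\id/n)$ be independent of $G$. For
$n$ large one can construct a matrix $G'$, a vector $\xi$, and an
orthogonal projection $Q$ that depends only on $h$, such that:
\begin{enumerate}
\item[(a)] given $h$, the matrix $G'$ and the vector $\xi$ are
independent, $G'$ has the law of $G$, and $\xi\sim\normal(0,\id/n)$;
\item[(b)] the rank of $Q$ is at most $\delta^2n$;
\item[(c)] w.o.p., $\|G^{\sT}h-\xi\|\le\delta$ and
$\|(\id-Q)(G-G')\|\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=h/\|h\|$, $Q=\theta\theta^{\sT}$ and $\xi=G^{\sT}\theta$. Put
$G'=(\id-Q)G+\theta\xi'^{\sT}$, where $\xi'\sim\normal(0,\id/n)$ is
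independent of everything else. Given $h$, the vector $\xi$ is
$\normal(0,\id/n)$ and independent of $(\id-Q)G$, which proves (a). The
rank of $Q$ is one. Finally $G^{\sT}h=\|h\|\,\xi$ and $(\id-Q)(G-G')=0$,
so (c) follows from (F3).
\end{proof}

\subsection{Upper bounds: Proof of Lemma \ref{lem:width}}

On the event $\|\Pi G\|\le3$, the sets $V_t$ and $Z_t$ with $t\le T$ lie in
$L_1\cB$, for some $L_1=L_1(a,g,T,L)$. By (F1) and (F2),
\begin{align}
w(Z_t)&\le g\,w(V_t)+w(\cE)\, ,\label{eq:wZ}\\
w(V_{t+1})&\le(1-a)\,w(V_t)+a\,w(GZ_t)+a\,w(\cC_t)\, .\label{eq:wV}
\end{align}
In view of (\ref{eq:wZ}), only the bound on $w(V_t)$ needs a proof. We
argue by induction on $t$. The induction hypothesis is the assertion of
the lemma at time $t$, \emph{for every $L$ and all data}. It holds at
$t=0$ since $w(\cB)\le1$. By (\ref{eq:wV}) and (\ref{eq:omega}), the
induction step amounts to showing that w.o.p.
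\begin{align}\label{eq:wGZ}
w(GZ_t)\le g\,\omega_t+w(\cE)+o(1)\, .
\end{align}

Fix $\delta\in(0,1)$ and take $h,G',\xi,Q$ from Lemma~\ref{lem:resample}.
The set
\begin{align}
\cN=6L_1(\cB\cap\ran Q)+\delta L_1\cB
\end{align}
depends only on $h$, lies in $7L_1\cB$, and has width at most
$7L_1\delta$. Let $Z_t'$ be the reachable set obtained on replacing $G$ by
$G'$ and each $\cC_s$ by $\cC_s+\Pi\cN$. W.o.p.\ we have
$\|G\|,\|G'\|\le3$, and then Lemma~\ref{lem:resample}(c) gives
$(G-G')z\in\cN$ for all $z\in L_1\cB$. Every controlled orbit of the
original system is then a controlled orbit of the new one, so that
\begin{align}\label{eq:inclusion}
Z_t\subseteq Z_t'\, .
\end{align}

Given $h$, the new data are deterministic and $G'$ has the law of $G$. We
may therefore apply the induction hypothesis, with $L+7L_1$ in place of
$L$. The new controls increase $\omega_t$ by at most a constant multiple
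of $\delta$. Hence w.o.p.
\begin{align}\label{eq:wZprime}
w(Z_t')\le g\,\omega_t+w(\cE)+C\delta\, ,\qquad C=C(a,g,T,L)\, .
\end{align}

Now $h$ is independent of $GZ_t$. The set $Z_t'$ is a function of
$(h,G')$, so $\xi$ is independent of it. Both sets have bounded radius
w.o.p. Using (F3), then Lemma~\ref{lem:resample}(c) with
(\ref{eq:inclusion}), and then (F3) again, we obtain w.o.p.
\begin{align*}
w(GZ_t)\le\max_{z\in Z_t}\<G^{\sT}h,z\>+\delta
\le\max_{z\in Z_t'}\<\xi,z\>+(L_1+1)\delta
\le w(Z_t')+(L_1+2)\delta\, .
\end{align*}
Since $\delta$ is arbitrary, this and (\ref{eq:wZprime}) prove
(\ref{eq:wGZ}). \qed

\subsection{Upper bounds: Proof of Lemma \ref{lem:radius}}

Write $r_t=C_\eps\lambda^t$, so that $r_t/B=\eps\lambda^t/3$. Note that
$\|A\|^2\le\sum_b\|\Pi_bA\|^2\le4$.

\medskip\noindent\emph{Step 1: a reachable set independent of one block.}
Fix $b\le B$. Let $Z_t^b$ be the set of Definition~\ref{def:controlled}
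for the projection $\id-\Pi_b$, the maps $(\id-P)\psi_s$, the error set
$(\id-P)\cE$ and the control sets
\begin{align}
\cC_s=2gr_s\big(\cB\cap\ran\,(\id-\Pi_b)A\big)
+\frac{2gr_s}{\sqrt B}\big(\cB\cap\ran\Pi_b\big)\, .
\end{align}
It is a function of $(\id-\Pi_b)G$, and hence is independent of $\Pi_bG$.
By (F1), (F2) and (\ref{eq:smallE}),
\begin{align*}
w(\cC_s)\le\frac{2gr_s}{B}+o(1)=\frac23\,\eps g\lambda^s+o(1)\, ,\qquad
w\big((\id-P)\cE\big)\le\frac13\,\eps g\lambda^s\, .
\end{align*}
The recursion (\ref{eq:omega}) thus reads
$\omega_{s+1}\le(1-a+ag)\omega_s+a\eps g\lambda^s+o(1)$, which gives
$\omega_s\le\lambda^s+o(1)$. By Lemma~\ref{lem:width}, w.o.p.
\begin{align}\label{eq:wZb}
w(Z_t^b)\le\frac43\,g\lambda^t+o(1)\qquad\text{for all } t\le T\, .
\end{align}

\medskip\noindent\emph{Step 2: comparison within the block.}
Let $Q_b$ be the orthogonal projection onto $\ran\Pi_bA$, and let
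$Q_b'=\Pi_b-Q_b$. Their ranks are at most $k$ and $\lceil n/B\rceil$.
The matrices $Q_bG$ and $Q_b'G$ are functions of $\Pi_bG$. We apply
Lemma~\ref{lem:chevet} conditionally on $(\id-\Pi_b)G$, on the event that
this matrix has norm at most $3$. Together with (\ref{eq:wZb}), it shows
that w.o.p., for all $\tilde z\in Z_t^b$,
\begin{align*}
\|Q_bG\tilde z\|\le\frac43\,g\lambda^t+o(1)\, ,\qquad
\|Q_b'G\tilde z\|\le\frac{\|\tilde z\|}{\sqrt B}+\frac43\,g\lambda^t+o(1)\, .
\end{align*}
Let $z$ be any vector with $\tilde z=(\id-P)z\in Z_t^b$. The decomposition
\begin{align*}
\Pi_bMz=\big(\Pi_bAPz+Q_bG\tilde z\big)+Q_b'G\tilde z
\end{align*}
is orthogonal. We use (\ref{eq:blockA}), the triangle inequality in
$\R^2$, and $\|Pz\|^2+\|\tilde z\|^2=\|z\|^2$. Since $4\sqrt2/3<2$, the
$o(1)$ terms are absorbed, and w.o.p.
\begin{align}\label{eq:block}
\|\Pi_bMz\|\le\Big(1+\frac\eps4\Big)\frac{\|z\|}{\sqrt B}+2g\lambda^t
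\qquad\text{whenever }(\id-P)z\in Z_t^b\, .
\end{align}
We work on the event that (\ref{eq:block}) holds for all $b\le B$ and
$t<T$. This event does not refer to any particular orbit.

\medskip\noindent\emph{Step 3: induction in time.}
Consider a sequence satisfying (\ref{eq:orbit}). We claim that, for $t<T$,
\begin{align}\label{eq:claim}
\|v_t\|\le r_t\qquad\text{and}\qquad
\|\Pi_bMz_t\|\le\frac{(1+\eps)\,g\,r_t}{\sqrt B}\quad\text{for all } b\le B\, .
\end{align}
Summing squares over $b$, these bounds give $\|Mz_t\|\le(1+\eps)gr_t$, and
hence $\|v_{t+1}\|\le\lambda r_t=r_{t+1}$. Also $\|v_0\|\le1\le r_0$. So it
suffices to prove the second bound at time $t$, assuming the first one at
time $t$ and both at all earlier times.

Fix $b$ and put $\tilde z_s=(\id-P)z_s$. For $s<t$,
\begin{align*}
Mz_s=(\id-\Pi_b)G\tilde z_s+\big[(\id-\Pi_b)Az_s+\Pi_bMz_s\big]\, .
\end{align*}
The bracket lies in $\cC_s$, because $\|Az_s\|\le2gr_s$ and because
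(\ref{eq:claim}) holds at time $s$. Therefore $(v_s,\tilde z_s)_{s\le t}$
is a controlled orbit of the system of Step~1, and $\tilde z_t\in Z_t^b$.
By (\ref{eq:constants}) we have $\sqrt B\ge12/\eps^2$, so
\begin{align}\label{eq:choiceB}
2g\lambda^t=\frac{6g\,r_t}{\eps B}\le\frac\eps2\cdot\frac{g\,r_t}{\sqrt B}\, .
\end{align}
Inserting this and $\|z_t\|\le gr_t$ in (\ref{eq:block}) proves
(\ref{eq:claim}). \qed

\subsection{Lower bounds: Proof of Proposition \ref{prop:sharp}}

The circular law states that the empirical spectral distribution of $G$
converges to the uniform law on the unit disc, for any fixed entry
distribution of mean zero and variance one \cite{TV10}. So, with
probability tending to one, $G$ has an eigenvalue $\mu$ with
$g\operatorname{Re}\mu>\gamma$. The Jacobian in (a) has the eigenvalue
$e^{(g\mu-1)t}$ in continuous time and $(1-a+ag\mu)^t$ in discrete time.
Its modulus is at least $\lambda_\gamma^{\,t}$.

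For (b), the function $F$ is increasing, and $F(\sigma)/\sigma\to g>1$ as
$\sigma\to0$. Choose $\sigma\in(0,\sigma_0]$ with $F(\sigma)\ge\sigma$.
Then $\sigma_t\ge\sigma$ for all $t$, by induction. \qed

\subsection{Autonomous networks: Proof of Theorem \ref{th:global}}
\label{sec:proofglobal}

Put $\eps=\min\{1,(\gamma-g)/(2g)\}$ and $\gamma'=(1+\eps)g<\gamma$. Since
$\eps\ge(\gamma-g)/2$, we have $C_\eps+1\le400(\gamma-g)^{-3}$. We work on
the event $\|G\|\le3$.

\medskip\noindent\emph{Step 1: discrete time, finite horizon.}
Fix any $a$ and $T$, and let $\lambda=1-a+a\gamma'$. We show that w.o.p.,
for all $\varphi\in\cL_g$ and all $x_0$, the discrete network satisfies
\begin{align}\label{eq:window}
\|x_t\|\le C_\eps\lambda^t\|x_0\|\qquad\text{for all } t\le T\, .
\end{align}
The class $\cL_g$ is invariant under $\varphi\mapsto\varphi(r\,\cdot)/r$,
so we may assume $\|x_0\|=\sqrt n$. Then $\|x_t\|\le L\sqrt n$ for
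$t\le T$, with $L=(1+2a)^T$. By (F5), choose $\eta$ so small that
$\cE=2L\cE_\eta$ satisfies (\ref{eq:smallE}).

By the Arzel\`a--Ascoli theorem there is a finite family
$\{\varphi_j\}\subseteq\cL_g$, independent of $n$, such that each
$\varphi\in\cL_g$ is within $\eta$ of some $\varphi_j$ on the interval
$[-L/\sqrt\eta,L/\sqrt\eta]$. At most $\eta n$ coordinates of $x_t$ fall
outside this interval, and $|\varphi(s)-\varphi_j(s)|\le2|s|$ for all $s$.
Therefore
\begin{align*}
\frac{\varphi(x_t)-\varphi_j(x_t)}{\sqrt n}\in\eta\cB+2L\cS_\eta\subseteq\cE\, .
\end{align*}
So $v_t=x_t/\sqrt n$ and $z_t=\varphi(x_t)/\sqrt n$ satisfy
(\ref{eq:orbit}) with $P=A=0$ and
$\psi_t(v)=\varphi_j(\sqrt n\,v)/\sqrt n$. Lemma~\ref{lem:radius} and a
union bound over $j$ give (\ref{eq:window}).

\medskip\noindent\emph{Step 2: all times.}
Choose an integer $\tau\ge1$ with
$(C_\eps+1)\lambda_{\gamma'}^{\,\tau}\le\lambda_\gamma^{\,\tau}$. We claim
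that w.o.p., for all $\varphi\in\cL_g$ and all $x_0$,
\begin{align}\label{eq:window2}
\|x_t\|\le(C_\eps+1)\,\lambda_{\gamma'}^{\,t}\,\|x_0\|\qquad\text{for all } t\le\tau\, .
\end{align}
For the discrete network this follows from (\ref{eq:window}). For the
continuous one, let $\hat x_k$ be the Euler scheme with step $1/N$. This is
the discrete network with $a=1/N$. The vector field is $4$-Lipschitz and
vanishes at zero, so Gr\"onwall's inequality gives
$\|x_t-\hat x_{\lfloor Nt\rfloor}\|\le C(\tau)\|x_0\|/N$ for $t\le\tau$,
uniformly in $n$ and $\varphi$. Moreover
$\lambda^{\lfloor Nt\rfloor}\le e^{1/N}\lambda_{\gamma'}^{\,t}$. Hence
(\ref{eq:window2}) follows from (\ref{eq:window}) with $T=N\tau$, for a
large fixed $N$.

Since (\ref{eq:window2}) holds for all initial states, it can be iterated.
For $t=j\tau+s$ with $0\le s<\tau$ it yields
$\|x_t\|\le(C_\eps+1)\lambda_{\gamma'}^{\,s}\lambda_\gamma^{\,j\tau}\|x_0\|$,
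which implies (\ref{eq:global}). \qed

\subsection{Driven networks: Proof of Theorem \ref{th:echo}}

Define $\eps$ and $\gamma'$ as in Section~\ref{sec:proofglobal}, and work
on the event $\|G\|\le3$. By (F1) we may assume that $\cI$ is convex. Since
$\|G\varphi(x)+u\|\le(R_1-1)\sqrt n$ for all $x$ and all $u\in\cI$, every
orbit enters $\cK$ and stays there. Let $J_{s,t}$ be the Jacobian of the
map $x_s\mapsto x_t$ along an orbit. It satisfies
$\|J_{s,t}\|\le e^{4(t-s)}$.

We will find integers $\tau_1,\tau_2\ge1$ such that w.o.p., for all inputs
with values in $\cI$ and all $x_0\in\cK$,
\begin{align}\label{eq:jacobian}
\|J_{\tau_1,\tau_1+\tau_2}\|\le\lambda_\gamma^{\,\tau_2}\, .
\end{align}
This suffices. Indeed, after shifting time by $j\tau_2$, the same bound
applies to the interval $[\tau_1+j\tau_2,\tau_1+(j+1)\tau_2]$ for every
$j\ge0$. Hence $\|J_{0,t}\|\le C\lambda_\gamma^{\,t}$ on the convex set
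$\cK$, and (\ref{eq:echo}) follows.

\medskip\noindent\emph{Step 1: parameters.}
Choose $\tau_2$, $\eta\in(0,1)$, $\rho>0$ and $\tau_1$, in this order and
independently of $n$, so that
\begin{gather}
(C_\eps+1)\lambda_{\gamma'}^{\,\tau_2}\le\lambda_\gamma^{\,\tau_2}\, ,\label{eq:p1}\\
2e^{2\tau_2}w(\cE_\eta)\le\frac{\eps g}{3}
\min\big(e^{-2\tau_2},\lambda_{\gamma'}^{\,\tau_2}\big)\, ,\label{eq:p2}\\
\|x-x'\|\le\rho\sqrt n\quad\Longrightarrow\quad
\|\varphi'(x)-\varphi'(x')\|^2\le\eta^3n\, ,\label{eq:p3}\\
C_\eps R_1\lambda_{\gamma'}^{\,\tau_1}\le\rho/2\, .\label{eq:p4}
\end{gather}
Condition (\ref{eq:p3}) can be met because $\varphi'$ is bounded and
uniformly continuous, so that
$|\varphi'(s)-\varphi'(s')|^2\le\eta^3/2+C(\eta)|s-s'|^2$.

\medskip\noindent\emph{Step 2: discretization.}
In discrete time put $N=1$, $\hat x_k=x_k$, $\hat u_k=u_k$ and
$D_k=\diag\varphi'(x_k)$. In continuous time put $a=1/N$, with $N\ge2$ to
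be chosen. Let $\hat u_k\in\cI$ and $D_k$ be the averages of $u_s$ and
$\diag\varphi'(x_s)$ over $s\in[k/N,(k+1)/N]$. Let $\hat x_k$ be the orbit
of the discrete network with inputs $\hat u_k$ and initial state $x_0$.

In both cases let $T_i=N\tau_i$, $T=T_1+T_2$ and $\lambda=1-a+a\gamma'$.
Then $aT_i\le\tau_i$ and
\begin{align}\label{eq:rates}
\min(e^{-2},\lambda_{\gamma'})\le\lambda^N\le\lambda_{\gamma'}\, .
\end{align}
Let $\hat J$ be the time-ordered product of the matrices
$(1-a)\id+aGD_k$ over $T_1\le k<T$. We can fix $N$, independently of $n$,
of the input and of $x_0\in\cK$, so that
\begin{align}\label{eq:euler}
\|x_s-\hat x_{\lfloor Ns\rfloor}\|\le\frac{\rho\sqrt n}{4}\quad
(s\le\tau_1+\tau_2)\, ,\qquad
\|J_{\tau_1,\tau_1+\tau_2}-\hat J\|\le\lambda_{\gamma'}^{\,\tau_2}\, .
\end{align}
In discrete time both left-hand sides vanish. In continuous time we have
$\|\dot x_s\|\le2R_1\sqrt n$, so each Euler step makes an error
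$O(a^2\sqrt n)$. The Jacobian solves a linear equation whose generator
$-\id+G\diag\varphi'(x_s)$ has norm at most $4$. So over one step it equals
$(1-a)\id+aGD_k+O(a^2)$ in operator norm. Summing these errors with
Gr\"onwall's inequality gives (\ref{eq:euler}) for large $N$.

\medskip\noindent\emph{Step 3: reference orbits.}
Put $\nu=\rho\,e^{-2(\tau_1+\tau_2)}/4$. By (F4), there is a deterministic
family of at most $\exp(CT\kappa^2n/\nu^2)$ input sequences of length $T$
such that every sequence in $\cI$ is termwise within $\nu\sqrt n$ of one of
them. One step of the discrete network is $(1+2a)$-Lipschitz. So this
change of input moves an orbit by at most $\rho\sqrt n/4$ up to time $T$.

For each sequence in the family, let $(\bar x_k)$ be the reference orbit
started at zero, and put $\bar D_k=\diag\varphi'(\bar x_k)$. We use two
events. The first is that of Proposition~\ref{prop:forget}, with
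$r=R_1\sqrt n$. The second is that of Corollary~\ref{cor:dependent}, with
conditioning up to time $T$, horizon $T_2$, and
\begin{align*}
\psi_t(v)=\bar D_{T_1+t}\,v\, ,\qquad\cE=2e^{2\tau_2}\cE_\eta\, .
\end{align*}
Condition (\ref{eq:smallE}) holds by (\ref{eq:p2}) and (\ref{eq:rates}).
Each event fails with probability at most $Ce^{-cn}$, with constants that
do not depend on $\kappa$ or on the sequence. For $\kappa$ small enough,
w.o.p.\ they hold for the whole family.

\medskip\noindent\emph{Step 4: contraction of tangent vectors.}
Take any input and any $x_0\in\cK$, and let $(\bar x_k)$ be the reference
orbit of a sequence in the family that approximates $(\hat u_k)$. Let
$T_1\le k<T$ and $\lfloor Ns\rfloor=k$. We add the discretization error
(\ref{eq:euler}), the error due to the change of input, and the bound of
Proposition~\ref{prop:forget}. By (\ref{eq:p4}) and (\ref{eq:rates}),
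\begin{align*}
\|x_s-\bar x_k\|\le\Big(\frac\rho4+\frac\rho4+C_\eps R_1\lambda^k\Big)\sqrt n
\le\rho\sqrt n\, .
\end{align*}
By (\ref{eq:p3}) and convexity of the norm,
$\|D_k-\bar D_k\|_F^2\le\eta^3n$. So at most $\eta n$ diagonal entries of
$D_k-\bar D_k$ exceed $\eta$ in absolute value, and none exceeds $2$. Hence
\begin{align}\label{eq:sparse}
(D_k-\bar D_k)\,v\in2\|v\|\,\cE_\eta\qquad\text{for all } v\in\R^n\, .
\end{align}

Given $\|v_0\|\le1$, define $z_t=D_{T_1+t}v_t$ and
$v_{t+1}=(1-a)v_t+aGz_t$ for $t<T_2$. Then $\|z_t\|\le g\|v_t\|$ and
$\|v_t\|\le(1+2a)^{T_2}\le e^{2\tau_2}$. By (\ref{eq:sparse}), this
sequence satisfies (\ref{eq:orbit}). We conclude that
$\|\hat J\|\le C_\eps\lambda^{T_2}\le C_\eps\lambda_{\gamma'}^{\,\tau_2}$.
Together with (\ref{eq:euler}) and (\ref{eq:p1}), this proves
(\ref{eq:jacobian}). \qed

\appendix

\section{State evolution: Proofs of Lemma \ref{lem:conditioning},
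Proposition \ref{prop:se} and Corollary \ref{cor:equilibrium}}\label{app:se}

\begin{proof}[Proof of Lemma \ref{lem:conditioning}]
The case $k=0$ is trivial. Assume the lemma for $k=t$, and write $P_t$ for
the corresponding projection. Let $e_t$ be the normalized component of
$\phi_t(\bar x_t)$ orthogonal to $e_0,\dots,e_{t-1}$. If this component
vanishes, use instead that of the first coordinate vector outside their
span. Given $\xi_0,\dots,\xi_{t-1}$, the vector $e_t$ is fixed and
$G(\id-P_t)$ has the law of $\widetilde G(\id-P_t)$. The vector
$\widetilde Ge_t$ is $\normal(0,\id/n)$ and is independent of
$\widetilde G(\id-P_t-e_te_t^{\sT})$. This proves (a) and (c) for $k=t+1$.
Part (b) follows from
\begin{align}\label{eq:expansion}
G\phi_t(\bar x_t)=\sum_{s\le t}\<e_s,\phi_t(\bar x_t)\>\,\xi_s\, .
\end{align}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:se}]
By (\ref{eq:expansion}) we can write $x_{t+1,i}=u_i+\<c,\zeta_i\>$. Here
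the vectors $\zeta_i=\sqrt n\,(\xi_{0,i},\dots,\xi_{t,i})$ are independent
standard Gaussian vectors in $\R^{t+1}$. The vector $c\in\R^{t+1}$ is
random, with $\|c\|=\|\varphi(x_t)\|/\sqrt n\le\|\varphi\|_\infty$. For each
\emph{deterministic} $c$, Chebyshev's inequality and the assumption on $u$
give
\begin{align*}
\frac1n\sum_{i=1}^nf\big(u_i+\<c,\zeta_i\>,u_i\big)\to\E f(U+\|c\|Z,U)
\qquad\text{in probability.}
\end{align*}
Both sides are Lipschitz in $c$, the left one with a constant proportional
to $n^{-1}\sum_i\|\zeta_i\|$, which is bounded in probability. So the
convergence is uniform over bounded sets of $c$, and it applies to the
random $c$. Thus the first limit in the proposition implies the second at
the same $t$. The second, applied to the Lipschitz function
$f(x,u)=\varphi(x)^2$, gives the first at $t+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equilibrium}]
Apply Theorem~\ref{th:echo} with $\cI=\{u\}$ and $a=1$. Some iterate of the
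map $x\mapsto G\varphi(x)+u$ is a strict contraction of $\cK$, and the map
takes its values in $\cK$. So it has a unique fixed point $x^*$. This point
is an equilibrium of both networks, and Theorem~\ref{th:echo} shows that it
attracts every orbit. The iteration started at zero satisfies
$\|x_t-x^*\|\le CR_1\gamma^t\sqrt n$. By Minkowski's inequality $F$ is
$g$-Lipschitz, so it has a unique fixed point $\sigma_*$ and
$\sigma_t\to\sigma_*$. Now apply Proposition~\ref{prop:se}, and let
$t\to\infty$ after $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:universal}}\label{app:universal}

In this appendix we replace ``w.o.p.'' by ``with probability tending to one,
uniformly in the data''. The proof of Theorem~\ref{th:global} takes union
bounds over a bounded number of events only. It uses
Lemma~\ref{lem:radius} only with $P=A=0$, in which case $Q_b=0$ and
$Q_b'=\Pi_b$. Apart from the independence of the rows, the law of $G$ enters
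through three facts: the bound $\|G\|\le3$, Lemma~\ref{lem:chevet} for
$Q=\Pi_b$, and Lemma~\ref{lem:resample}. The first holds because
$\|G\|\to2$ under a fourth moment assumption \cite{YBK88}.

\medskip\noindent\emph{Replacement for Lemma~\ref{lem:chevet}.}
We use the matrix deviation inequality \cite{LMPV17},
\cite[Section 9.1]{Ver18}. There is a constant $K_0\ge1$, depending only on
the sub-Gaussian norm of the entries, with the following property. For
every coordinate projection $Q$ of rank $m$, every compact
$K\subseteq L\cB$ and every $s\ge0$, with probability at least
$1-2e^{-s^2}$,
\begin{align*}
\max_{z\in K}\Big|\,\|QGz\|-\sqrt{m/n}\,\|z\|\,\Big|\le
K_0\big(w(K)+sL/\sqrt n\big)\, .
\end{align*}
Taking $s=n^{1/4}$, we obtain (\ref{eq:block}) with $2K_0g\lambda^t$ in
place of $2g\lambda^t$. If we redefine $B=\lceil144K_0^2\eps^{-4}\rceil$ and
$C_\eps=\eps B/3$, this term is still bounded by the right-hand side of
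(\ref{eq:choiceB}). The rest of the argument is unchanged, with
$C_\eps\le49K_0^2\eps^{-3}$.

\medskip\noindent\emph{Proof of Lemma~\ref{lem:resample}.}
With probability tending to one, $|\,\|h\|-1|\le n^{-1/4}$ and
$\max_i|h_i|\le n^{-1/4}$. Outside this event we take $Q=0$ and draw
$G',\xi$ independently. From now on we condition on such an $h$. All
estimates will be uniform in it.

Let $Y\in\R^n$ be a column of $\sqrt n\,G$, let $\mu$ be its law, and put
$S=\<h,Y\>$. By the Lindeberg central limit theorem, $S$ converges in law
to $Z\sim\normal(0,1)$, and its fourth moment is bounded. Choose a step
function $q$ with finitely many values, each taken on an interval of
positive length, such that $\E(q(Z)-Z)^2\le\delta^2/16$. For large $n$:
\begin{itemize}
\item each value of $q(S)$ has probability at least some fixed $p>0$;
\item $\E(q(S)-S)^2\le\delta^2/10$;
\item $q(S)$ can be coupled to a standard normal $Z$ so that
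$\E(q(S)-Z)^2\le\delta^2/10$.
\end{itemize}

Let $\mu_s$ be the law of $Y$ given $q(S)=s$, so that $\mu_s\le\mu/p$. For
a closed set $H\subseteq\R^n$, let $H^\ell$ be its neighborhood of radius
$\ell=n^{3/4}$ in Hamming distance. The bounded differences inequality
\cite{McD89}, applied to the Hamming distance from $H$, gives
$\mu(H)\,(1-\mu(H^\ell))\le e^{-\ell^2/n}$. One of the two factors is
therefore at most $e^{-\sqrt n/2}$, and in either case
\begin{align*}
\mu_s(H)\le\mu(H^\ell)+e^{-\sqrt n/2}/p\, .
\end{align*}
Strassen's theorem \cite{Str65} turns this inequality, valid for all closed
$H$, into a coupling of $\mu_s$ and $\mu$ under which the Hamming distance
exceeds $\ell$ with probability at most $e^{-\sqrt n/2}/p$.

Given $Y$, draw $Y'$ from this coupling with $s=q(S)$. Then $Y'$ has law
$\mu$ and is independent of $q(S)$. Draw $Z$ given $q(S)$, from the coupling
in the list above and using independent randomness. Then $Y'$ and $Z$ are
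independent, and $\E(S-Z)^2\le0.4\,\delta^2$. Do this independently for each
column $j$. Let $G'$ have columns $Y_j'/\sqrt n$, and put
$\xi_j=Z_j/\sqrt n$. Property (a) holds by construction. By Chebyshev's
inequality, $\|G^{\sT}h-\xi\|^2=n^{-1}\sum_j(S_j-Z_j)^2\le\delta^2$ with
probability tending to one.

It remains to construct $Q$. Let $W_j=(Y_j-Y_j')/\sqrt n$ if this vector has
squared norm at most $n^{-1/5}$, and $W_j=0$ otherwise. With probability
tending to one, every pair $Y_j,Y_j'$ differs in at most $\ell$ entries and
all entries are at most $\log n$ in absolute value. For large $n$ the
columns of $G-G'$ are then exactly the $W_j$. The matrix
$\Sigma=\sum_j\E[W_jW_j^{\sT}]$ depends only on $h$ and has trace at most
$n^{4/5}$. Let $Q$ project onto its eigenspaces with eigenvalue larger than
$n^{-1/10}$. Its rank is at most $n^{9/10}$, which proves (b).

The matrices $X_j=(\id-Q)W_jW_j^{\sT}(\id-Q)$ are independent and positive
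semidefinite. They satisfy $\|X_j\|\le R=n^{-1/5}$ and
$\|\sum_j\E X_j\|\le m=n^{-1/10}$. The matrix Chernoff inequality
\cite{Tro12} states that, under these conditions,
$\prob(\|\sum_jX_j\|\ge s)\le n\,(em/s)^{s/R}$ for $s\ge em$. With
$s=\delta^2$ the right-hand side tends to zero. Hence
$\|(\id-Q)(G-G')\|\le\delta$ with probability tending to one, which
completes the proof of (c). \qed

\begin{thebibliography}{VDRGK25}\small

\bibitem[BG95]{BG95} G.~Ben Arous and A.~Guionnet, \emph{Large deviations
for Langevin spin glass dynamics}, Probab. Theory Related Fields 102 (1995).

\bibitem[BKK19]{BKK19} S.~Bai, J.~Z. Kolter and V.~Koltun, \emph{Deep
equilibrium models}, NeurIPS (2019).

\bibitem[BM02]{BM02} P.~L. Bartlett and S.~Mendelson, \emph{Rademacher and
Gaussian complexities: risk bounds and structural results}, J. Mach. Learn.
Res. 3 (2002).

\bibitem[BM11]{BM11} M.~Bayati and A.~Montanari, \emph{The dynamics of
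message passing on dense graphs, with applications to compressed sensing},
IEEE Trans. Inform. Theory 57 (2011).

\bibitem[Bol14]{Bol14} E.~Bolthausen, \emph{An iterative construction of
solutions of the TAP equations for the Sherrington--Kirkpatrick model},
Comm. Math. Phys. 325 (2014).

\bibitem[BY06]{BY06} M.~Buehner and P.~Young, \emph{A tighter bound for the
echo state property}, IEEE Trans. Neural Netw. 17 (2006).

\bibitem[Cel24]{Cel24} M.~Celentano, \emph{Sudakov--Fernique post-AMP, and a
new proof of the local convexity of the TAP free energy}, Ann. Probab. 52
(2024).

\bibitem[CT13]{CT13} T.~Cabana and J.~Touboul, \emph{Large deviations,
dynamics and phase transitions in large stochastic and disordered neural
networks}, J. Stat. Phys. 153 (2013).

\bibitem[CY26]{CY26} B.~Collins and Y.~Yamagishi, \emph{A Sudakov--Fernique
proof of Lehner-type edge bounds for matrix-valued GUE sums},
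arXiv:2606.21137.

\bibitem[FT95]{FT95} M.~Forti and A.~Tesi, \emph{New conditions for global
stability of neural networks with application to linear and quadratic
programming problems}, IEEE Trans. Circuits Syst. I 42 (1995).

\bibitem[Gem86]{Gem86} S.~Geman, \emph{The spectral radius of large random
matrices}, Ann. Probab. 14 (1986).

\bibitem[Gor85]{Gor85} Y.~Gordon, \emph{Some inequalities for Gaussian
processes and applications}, Israel J. Math. 50 (1985).

\bibitem[GSB16]{GSB16} R.~Giryes, G.~Sapiro and A.~M. Bronstein, \emph{Deep
neural networks with random Gaussian weights: a universal classification
strategy?}, IEEE Trans. Signal Process. 64 (2016).

\bibitem[Jae01]{Jae01} H.~Jaeger, \emph{The ``echo state'' approach to
analysing and training recurrent neural networks}, GMD Report 148 (2001).

\bibitem[KS15]{KS15} J.~Kadmon and H.~Sompolinsky, \emph{Transition to chaos
in random neuronal networks}, Phys. Rev. X 5 (2015).

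\bibitem[LMPV17]{LMPV17} C.~Liaw, A.~Mehrabian, Y.~Plan and R.~Vershynin,
\emph{A simple tool for bounding the deviation of random matrices on
geometric sets}, Geometric Aspects of Functional Analysis, Lecture Notes in
Math. 2169 (2017).

\bibitem[McD89]{McD89} C.~McDiarmid, \emph{On the method of bounded
differences}, Surveys in Combinatorics (1989).

\bibitem[MR16]{MR16} A.~Montanari and E.~Richard, \emph{Non-negative
principal component analysis: message passing algorithms and sharp
asymptotics}, IEEE Trans. Inform. Theory 62 (2016), arXiv:1406.4775.

\bibitem[MS02]{MS02} O.~Moynot and M.~Samuelides, \emph{Large deviations and
mean-field theory for asymmetric random recurrent neural networks}, Probab.
Theory Related Fields 123 (2002).

\bibitem[SCS88]{SCS88} H.~Sompolinsky, A.~Crisanti and H.~J. Sommers,
\emph{Chaos in random neural networks}, Phys. Rev. Lett. 61 (1988).

\bibitem[Str65]{Str65} V.~Strassen, \emph{The existence of probability
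measures with given marginals}, Ann. Math. Statist. 36 (1965).

\bibitem[Tro12]{Tro12} J.~A. Tropp, \emph{User-friendly tail bounds for sums
of random matrices}, Found. Comput. Math. 12 (2012).

\bibitem[TV10]{TV10} T.~Tao and V.~Vu, \emph{Random matrices: universality
of ESDs and the circular law}, with an appendix by M.~Krishnapur, Ann.
Probab. 38 (2010).

\bibitem[VDRGK25]{VDRGK25} M.~Vilucchio, Y.~Dandi, M.~Pirio Rossignol,
C.~Gerbelot and F.~Krzakala, \emph{Asymptotics of non-convex generalized
linear models in high-dimensions: a proof of the replica formula},
arXiv:2502.20003.

\bibitem[Ver18]{Ver18} R.~Vershynin, \emph{High-Dimensional Probability},
Cambridge University Press (2018).

\bibitem[WG16]{WG16} G.~Wainrib and M.~N. Galtier, \emph{A local echo state
property through the largest Lyapunov exponent}, Neural Networks 76 (2016).

\bibitem[WT13]{WT13} G.~Wainrib and J.~Touboul, \emph{Topological and
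dynamical complexity of random neural networks}, Phys. Rev. Lett. 110 (2013).

\bibitem[YBK88]{YBK88} Y.~Q. Yin, Z.~D. Bai and P.~R. Krishnaiah, \emph{On
the limit of the largest eigenvalue of the large dimensional sample
covariance matrix}, Probab. Theory Related Fields 78 (1988).

\bibitem[YJK12]{YJK12} I.~B. Yildiz, H.~Jaeger and S.~J. Kiebel,
\emph{Re-visiting the echo state property}, Neural Networks 35 (2012).

\bibitem[ZMW12]{ZMW12} B.~Zhang, D.~J. Miller and Y.~Wang, \emph{Nonlinear
system modeling with random matrices: echo state networks revisited}, IEEE
Trans. Neural Netw. Learn. Syst. 23 (2012).

\end{thebibliography}

\end{document}
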